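\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\syl}{\operatorname{Syl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newtheorem*{hyp}{Hypothesis}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}

\title{A 3-Local Characterization of Thirteen Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite groups $G$ with a subgroup $Z$ of order three such that $Q=F^*(C_G(Z))$ is extraspecial of order $3^5$ and $Z$ is not weakly closed in $Q$. There are exactly thirteen. This removes the assumptions on $C_G(Z)/Q$ from Astill's characterizations of $\HN$ and of two extensions of $\Omega_8^+(2)$, and from Parker and Stroth's characterization of $\mathrm F_4(2)$. It settles a problem posed in Astill's thesis. The classification of finite simple groups is not used.
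\end{abstract}

\section*{Introduction}

Higman showed that elements of order three can sometimes take over the role of involutions in the theory of Brauer and Fowler, and with his students he recognized several simple groups from their $3$-centralizers (see the introduction to \cite{Thesis}). Such results are needed again in the programme of Meierfrankenfeld, Stellmacher and Stroth, where groups must be identified from their $p$-local subgroups without the classification of finite simple groups. The following configuration is notable for occurring both in sporadic groups and in groups of Lie type in two different characteristics.

\begin{hyp}
$G$ is a finite group and $Z\le G$ has order three. Moreover
\begin{enumerate}[$(i)$]
\item $Q:=F^*(C_G(Z))$ is extraspecial of order $3^5$; and
\item $Z\ne Z^g\le Q$ for some $g\in G$.
\end{enumerate}
\end{hyp}

This is Hypothesis 3.1 of Astill's thesis \cite{Thesis}, except that we do not prescribe the exponent of $Q$ or assume that $Z$ is the centre of a Sylow subgroup. The earlier identifications of $G$ all fix the structure of $C_G(Z)/Q$ in advance. Theorems B and C of \cite{Thesis} recognize $\Omega_8^+(2).3$, $\Omega_8^+(2).\sym(3)$ and $\HN$. The paper \cite{AstillHN} adds $\aut(\HN)$, and Parker and Stroth \cite{PSF4} recognize $\mathrm F_4(2)$ and $\aut(\mathrm F_4(2))$. Astill lists eleven almost simple examples. She leaves open whether other structures for $C_G(Z)$ are possible, and proposes the determination of all groups satisfying the hypothesis. We answer both questions.

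\begin{thmI}
A group $G$ satisfies the Hypothesis for some $Z$ if and only if it is one of the following thirteen groups:
\begin{enumerate}[$(i)$]
\item the affine groups $3^3{:}\SL_3(3)$ and $3^3{:}\GL_3(3)$;
\item the five groups $G$ with $\PSL_4(3)\le G\le\aut(\PSL_4(3))$;
\item $\Omega_8^+(2).3$ and $\Omega_8^+(2).\sym(3)$;
\item $\mathrm F_4(2)$ and $\aut(\mathrm F_4(2))$;
\item $\HN$ and $\aut(\HN)$.
\end{enumerate}
\end{thmI}

In Section 2 we show that $C_G(Z)/Q$ falls into one of four families. Three of them are covered by the results just mentioned, which we quote. The rest of the paper deals with the fourth.

\begin{thmII}
Assume the Hypothesis, and suppose that $O^{3'}(C_G(Z)/Q)$ is isomorphic to $\SL_2(3)$ and that its involution inverts $Q/Z$. Then $G$ is one of the seven groups in parts $(i)$ and $(ii)$ of Theorem I.
\end{thmII}

The special case $C_G(Z)/Q\cong\SL_2(3)$, which leads to $\PSL_4(3)$ and $3^3{:}\SL_3(3)$, is announced without proof in the introduction to \cite{Thesis}. We do not use it. Two other results are close to Theorem II. Parker and Stroth \cite{PSLie} assume that $G$ has a subgroup $H$ with socle $\PSL_4(3)$ containing a Sylow $3$-subgroup, and they identify $G$ when $N_G(Q)\not\le H$. They do not show there that $G=H$ otherwise. Parker and Semeraro \cite{PSem} list fusion systems on a Sylow $3$-subgroup of $\PSL_4(3)$, but these do not determine the groups.

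The main difficulty in Theorem II is to prove that a known subgroup $H$ is the whole of $G$. In Section 3 we construct $H$ and show that it contains certain $3$-centralizers. In Section 4 we show that it contains the centralizer of an involution $t$, and in Section 5 we apply a theorem of Holt. The wider problem in \cite{Thesis}, where $Z$ is only assumed not to be weakly closed in $C_G(Z)$, is not treated here.

All groups are finite. We write $\mathcal Z(X)$ for the centre of $X$ and follow \cite{Aschbacher} and \cite{Atlas} for other notation. A \emph{point} of a vector space is a subspace of dimension one.

\section{Preliminary Results}

We use coprime action, Gasch\"utz's theorem and Glauberman's $Z^*$-theorem without further reference, as well as the following facts. Let $T\in\syl_3(X)$ and let $J\le T$ be abelian and weakly closed in $T$. Then $N_X(J)$ controls fusion in $J$, and $N_X(F)\le C_X(F)N_X(J)$ for every $F\le J$. If also $J\le\mathcal Z(T)$, then $N_X(J)$ controls fusion in $T$.

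\subsection{Strongly Closed Subgroups and Involutions}

The first lemma applies the Brauer--Suzuki method of counting products of involutions. The generalized character in its proof is an instance of the Brou\'e--Puig construction.

\begin{lemma}\label{BS}
Let $T\in\syl_3(X)$ and let $T_0$ be a subgroup of index three in $T$ which is strongly closed in $T$ with respect to $X$. Let $i\in X$ be an involution such that no conjugate of $i$ inverts an element of $T\setminus T_0$. Then $\gen{i^X}\cap T\le T_0$.
\end{lemma}

\begin{proof}
Set $\Theta(g)=0$ if the $3$-part of $g$ is conjugate into $T_0$, and $\Theta(g)=3$ otherwise. By strong closure, $\Theta|_T=2-\lambda-\bar\lambda$, where $\lambda$ is a linear character with kernel $T_0$. So $\Theta$ restricts to a generalized character of each nilpotent subgroup, and by Brauer's characterization of characters it is a generalized character of $X$.

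The integer $m=(\Theta,1)$ lies strictly between $0$ and $3$, and $(\Theta,\Theta)=3m=m^2+2$. Hence $\Theta=m+\theta_1+\theta_2$, where each $\theta_k$ is an irreducible character up to sign. Put $d_k=\theta_k(1)$. Since $\Theta(1)=\Theta(i)=0$, we have $d_1+d_2=-m$, $\theta_1(i)=d_1+\delta$ and $\theta_2(i)=d_2-\delta$ for some integer $\delta$. As $i$ inverts the $3$-part of $ii^g$, we have $\Theta(ii^g)=0$ for all $g\in X$. Averaging over $g$ gives
\[
0=m+\frac{(d_1+\delta)^2}{d_1}+\frac{(d_2-\delta)^2}{d_2}=-\frac{m\delta^2}{d_1d_2}.
\]
Thus $\delta=0$, and $i$ lies in the kernels of both irreducible characters. So $\Theta$ vanishes on $\gen{i^X}$, as required.
\end{proof}

\begin{lemma}\label{dihedral}
Let $X$ act transitively on $\Omega$, and let $\mathcal D$ be a conjugacy class of involutions, each fixing exactly one point. Suppose that the set $\mathcal D_\alpha$ of elements of $\mathcal D$ fixing $\alpha\in\Omega$ is $F_1^\#\cup F_2^\#$, where $F_1$ and $F_2$ are fours groups and $R_\alpha:=\gen{\mathcal D_\alpha}=F_1\times F_2$. Then $|\Omega|=1$.
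\end{lemma}

\begin{proof}
Each of the nine elements of $R_\alpha^\#\setminus\mathcal D$ is uniquely a product of two elements of $\mathcal D_\alpha$, which we call its components at $\alpha$. Any element commuting with a member of $\mathcal D_\alpha$ fixes $\alpha$. Suppose that $\beta\ne\alpha$.

Assume first that $1\ne c\in R_\alpha\cap R_\beta$. Then $c\notin\mathcal D$. Let $f$ be a component of $c$ at $\alpha$, and choose $h\in\mathcal D_\beta$ which is not a component of $c$ at $\beta$. If $fh$ has odd order, then an element of $\gen{f,h}\le C_X(c)$ conjugates $f$ to $h$. It maps $\alpha$ to $\beta$ and components to components, a contradiction. So $\gen{fh}$ contains an involution $c'$, and $fc'\in\mathcal D_\alpha$, $hc'\in\mathcal D_\beta$. Hence $c'\in R_\alpha\cap R_\beta$, and $c'$ has $f$ as a component at $\alpha$ and $h$ as a component at $\beta$. It follows that $c'\ne c$ and $cc'=(fc)(fc')\in\mathcal D_\alpha$. But $cc'$ fixes $\beta$. This contradiction shows that $R_\alpha\cap R_\beta=1$ whenever $\alpha\ne\beta$. In particular $C_X(e)$ fixes $\alpha$ for every $e\in R_\alpha^\#$.

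Now take $c\in R_\alpha^\#\setminus\mathcal D$ and $h\in\mathcal D_\beta$. These are not conjugate, so $\gen{ch}$ contains an involution $e$, and one of $ce$ and $he$ is conjugate to $h$. If $ce\in\mathcal D$, then $ce$ fixes $\alpha$, since it commutes with $c$. Then $e\in R_\alpha^\#$ and $h$ fixes $\alpha$, which is false. So $he\in\mathcal D_\beta$, whence $e\in R_\beta^\#$ and $c$ fixes $\beta$. The nine choices of $c$ generate $R_\alpha$, so $\mathcal D_\alpha$ fixes $\beta$, a contradiction.
\end{proof}

\subsection{Recognition Results}

The first statement combines Burnside's normal complement theorem with the theorem of \cite{ST}.

\begin{thm}[Burnside; Smith--Tyrer]\label{ST}
Let $T\in\syl_3(X)$ be abelian and non-cyclic. If every element of $N_X(T)$ centralizes or inverts $T$, then $O_{3'}(X)T\trianglelefteq X$.
\end{thm}

We quote the next two results as they are stated in \cite[Section 2]{AstillHN} and \cite[Section 2]{PSF4} respectively.

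\begin{thm}[Prince]\label{Prince}
Let $z\in X$ have order three, and suppose that $C_X(z)$ is isomorphic to $3\wr\sym(3)$, the centralizer of $(123)(456)(789)$ in $\sym(9)$. Suppose that $B\le C_X(z)$ is elementary abelian of order $27$ and normalizes no non-trivial $3'$-subgroup of $X$. Then $B\trianglelefteq X$ or $X\cong\sym(9)$.
\end{thm}

\begin{thm}[Holt \cite{Holt}]\label{Holt}
Let $X$ be a simple group, $X_0<X$, and $t$ a $2$-central involution of $X$ with $C_X(t)\le X_0$ and $t^X\cap X_0=t^{X_0}$. Then either $X$ is $\PSL_2(2^n)$, $\mathrm{PSU}_3(2^n)$ or ${}^2\mathrm B_2(2^n)$ and $X_0$ is a Borel subgroup, or $X\cong\alt(n)$ and $X_0\cong\alt(n-1)$.
\end{thm}

\begin{thm}\label{known}
Assume the Hypothesis. Suppose also that $Q$ has exponent three and that $Z$ is the centre of a Sylow $3$-subgroup of $G$.
\begin{enumerate}[$(i)$]
\item \emph{(\cite[Theorem B]{Thesis}.)} If $C_G(Z)/Q\cong\SL_2(3)$ or $\SL_2(3)\times2$, and $O^2(C_G(Z)/Q)$ has exactly one non-central chief factor on $Q/Z$, then $G\cong\Omega_8^+(2).3$ or $\Omega_8^+(2).\sym(3)$.
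\item \emph{(\cite{PSF4}.)} If $C_G(Z)/Q$ has a normal subgroup isomorphic to $Q_8\times Q_8$, then $G\cong\mathrm F_4(2)$ or $\aut(\mathrm F_4(2))$.
\item \emph{(\cite[Theorem C]{Thesis}, \cite{AstillHN}.)} If $C_G(Z)/Q\cong\SL_2(5)$, or $N_G(Z)/Q$ has shape $4^{\cdot}\sym(5)$, then $G\cong\HN$ or $\aut(\HN)$.
\end{enumerate}
\end{thm}

\section{Groups Satisfying the Hypothesis}

Assume the Hypothesis. Set $C:=C_G(Z)$, $M:=N_G(Z)$, $V:=Q/Z$ and $\ov M:=M/Q$. Commutation makes $V$ a symplectic space on which $\ov M$ acts faithfully, and $\ov C\le\Sp(V)\cong\Sp_4(3)$ with $O_3(\ov C)=1$. For a conjugate $B=Z^g$ write $Q_B:=Q^g$. Fix a conjugate $A\ne Z$ of $Z$ in $Q$, and set $Y:=ZA$ and $y:=Y/Z$.

The subgroups used in the next two lemmas are those of \cite[Chapter 3]{Thesis}, where much of this information is obtained for $Q$ of exponent three. We give proofs that do not need this assumption.

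\begin{lemma}
$Z\le Q_A$.
\end{lemma}

\begin{proof}
Suppose not, and write $C_Q(Y)=A\times F$ with $F$ extraspecial of order $27$. The normal subgroup $Q\cap Q_A$ of $C_Q(Y)$ avoids $Z$, so it is central in $C_Q(Y)$ and equals $A$. Hence $F$ embeds in $\Sp(Q_A/A)$. It has index three in a Sylow $3$-subgroup, whose centre is generated by a transvection. So $Z=\mathcal Z(F)$ induces transvections on $Q_A/A$, and therefore $|C_{Q_A}(Z)/A|\ge9$. Also $[C_{Q_A}(Z),F]\le Q\cap Q_A=A$. However, the pointwise stabilizer of a $2$-space in $\Sp_4(3)$ has abelian Sylow $3$-subgroups. This is a contradiction.
\end{proof}

Thus $L:=\gen{Q,Q_A}$ normalizes $Y$ and induces $\SL(Y)$ on it. The four subgroups $B$ of order three in $Y$ are conjugate under $L$. Set
\[
D:=Q\cap Q_A,\qquad d:=D/Z,\qquad W_B:=C_{Q_B}(Y),\qquad W:=W_ZW_A.
\]

\begin{lemma}\label{local}
\begin{enumerate}[$(i)$]
\item $D$ is elementary abelian of order $27$, and $W$ has order $3^5$ and is the union of the four groups $W_B$. Both $D$ and $W$ are normalized by $L$ and by $N_M(Y)$.
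\item Some $s\in L$ inverts $Y$ and $W/D$ and centralizes $D/Y$.
\item $\ov W=\gen w$ has order three, and $U:=[V,w]=C_V(w)$ is a totally isotropic $2$-space. Moreover $[y^\perp,w]=y$ and $U\cap d=y$.
\item $C_{\Sp(V)}(w)$ has a normal Sylow $3$-subgroup, which centralizes $U$ and has index at most four.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Phi(D)\le Z\cap A=1$ and $[D,L]\le Y\le D$. So $D$ is elementary abelian and normal in $L$. Since $L$ is $2$-transitive on the four subgroups $B$, any two of the groups $Q_B$ meet in $D$. The groups $W_Z$ and $W_A$ normalize each other, $[W,Q]\le W_Z$ and $[W,Q_A]\le W_A$. Hence $W\trianglelefteq L$, and $W/D$ is the direct product of any two of the groups $W_B/D$. As $N_M(Y)$ permutes the $Q_B$, it normalizes $D$ and $W$.

Take $q\in Q\setminus W_Z$ and $q'\in Q_A\setminus W_A$. Identify $W_A/D$ with $W_Z/D$ by the isomorphism $\xi\mapsto[\xi,q]$. In additive notation, $q$ then acts on $W/D=W_Z/D\oplus W_A/D$ by $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_2)$, and the other two groups $W_B/D$ are $\{(\pm\xi,\xi)\}$. The element $q'$ centralizes $W_A/D$ and $W/W_A$ and maps $W_Z/D$ to one of these two groups. So it acts by $(\xi_1,\xi_2)\mapsto(\xi_1,\xi_2\pm\xi_1)$. Thus $\gen{q,q'}$ acts on $W/D$ as $\SL_2(3)$ acts on a sum of natural modules. Choose $q'$ so that $qq'$ induces a double transposition on the four subgroups $B$. Then $s:=(qq')^2$ inverts both $Y$ and $W/D$, which proves $(ii)$.

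If $D=Y$, then $s$ inverts $W_Z/Y$ and so centralizes $W_Z'=Z$, a contradiction. Hence $|D|=27$ and $|W/D|=9$, and $(i)$ follows.

Now $\ov W=\ov{W_A}$ has order three. Elements of order three in $\Sp_4(3)$ act quadratically, so $[V,w]\le C_V(w)$. From $[D,W_A]=A$ we get $[d,w]=y$ and $C_d(w)=y$. Since $[W_Z,W_A]\le D$, we have $[y^\perp,w]\le C_d(w)=y$. As $w$ does not centralize $d\le y^\perp$, it is not a transvection. This gives $(iii)$.

The elements $g\in\Sp(V)$ which centralize $U$ form a $3$-group. It is identified with the space of symmetric forms on $V/U$ by $\beta_g(v,v'):=(v,[v',g])$. The form $\beta_w$ is non-degenerate and vanishes on $y^\perp/U$. So its isometry group is $\mathrm O_2^+(3)$, of order four. This gives $(iv)$.
\end{proof}

\begin{lemma}\label{sylow}
$S:=QW$ is a Sylow $3$-subgroup of $G$ with centre $Z$, and $Q$ and $W$ have exponent three.
\end{lemma}

\begin{proof}
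For $0\ne v\in V$ let $\tau_v$ be the transvection $v'\mapsto v'+(v',v)v$. It depends only on $\gen v$. By Lemma \ref{local}$(i)$, the stabilizer of $y$ in $\ov C$ normalizes $d$ and $\gen w$.

Suppose that $\gen w\notin\syl_3(\ov C)$. Then some $3$-element $g\in\ov C\setminus\gen w$ commutes with $w$. By Lemma \ref{local}$(iv)$, $g$ centralizes $U$, and so it normalizes $d$. It therefore fixes two points of $y^\perp/y$ and acts trivially on this space. Thus $\beta_g$ vanishes on $y^\perp/U$. The forms with this property are spanned by $\beta_w$ and $\beta_{\tau_y}$, so $\tau_y\in\ov C$.

Since $O_3(\ov C)=1$, there is a $\ov C$-conjugate $\tau_v$ of $\tau_y$ with $v\notin y^\perp$. Choose $w'\in w\gen{\tau_y}$ with $\beta_{w'}(v,v)=0$, and put $u:=[v,w']$. The form $\beta_{w'}$ is non-degenerate, so $u\ne0$. As $(v,u)=0$, we have $u\in U\setminus y$. The conjugates $\tau_v$, $\tau_{v+u}$, $\tau_{v-u}$ of $\tau_v$ under $\gen{w'}$ commute, and their product is $\tau_u^{-1}$. So $\tau_u\in\ov C$. It fixes $y$ and hence $d$. But the only point of $y^\perp/y$ fixed by $\tau_u$ is $U/y$, a contradiction. Hence $S\in\syl_3(C)$. As $\mathcal Z(S)=Z$, we have $S\in\syl_3(G)$.

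Cubing defines a $\ov C$-invariant linear map $V\to Z$. If this map is non-zero, its kernel is $p^\perp$ for a $\ov C$-invariant point $p$. Then $p\le C_V(w)=U$. Also $d\le p^\perp$, so $p\le d^\perp=d$. Thus $p=y$ and $\gen w\trianglelefteq\ov C$, which is impossible. So $Q$ has exponent three, and by Lemma \ref{local}$(i)$ so does $W$.
\end{proof}

\begin{lemma}\label{four}
Either one of the three parts of Theorem \ref{known} applies to $G$, or $G$ satisfies the assumptions of Theorem II.
\end{lemma}

\begin{proof}
Suppose first that $5$ divides $|\ov C|$. By the list of maximal subgroups of $\mathrm{PSp}_4(3)$ in \cite{Atlas}, $\ov C$ lies in $2^{1+4}_-.\alt(5)$ or in $\SL_2(9).2$. In the first group, every element of order three centralizes a subgroup of order eight, contrary to Lemma \ref{local}$(iv)$. So the image of $\ov C$ in $\mathrm{PSp}_4(3)$ is a subgroup of $\sym(6)$ whose order is divisible by $15$ but not by $9$. This image is $\alt(5)$ or $\sym(5)$, and $K:=\ov C'\cong\SL_2(5)$. If $\ov C\ne K$, then $\ov C$ induces $\aut(K)\cong\sym(5)$ on $K$. Since $|\ov M:\ov C|=2$, the group $C_{\ov M}(K)$ then has order four, and it is cyclic because $K$ is irreducible on $V$. So Theorem \ref{known}$(iii)$ applies.

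Otherwise $\ov C$ is a $\{2,3\}$-group with $O_3(\ov C)=1$ and Sylow $3$-subgroup $\gen w$. Hence $K:=O^{3'}(\ov C)=R\gen w$, where $1\ne R=[R,w]$ is a normal $2$-subgroup of $\ov C$. An elementary abelian $2$-subgroup of $\Sp_4(3)$ has non-degenerate eigenspaces. So it has order at most four, and contains $-1$ if it has order four. Therefore $w$ centralizes every abelian $2$-subgroup which it normalizes. By \cite[(24.7)]{Aschbacher}, $R$ is special with $\mathcal Z(R)=C_R(w)$.

Suppose that $\mathcal Z(R)$ contains an involution other than $-1$, with eigenspaces $V_+$ and $V_-$. Then $K\le\Sp(V_+)\times\Sp(V_-)$ and $R\le Q_8\times Q_8$. If equality holds, Theorem \ref{known}$(ii)$ applies. If not, $|R/\mathcal Z(R)|=4$ and $R$ is one of the two factors $Q_8$. Then $\ov C$ preserves $V_+$ and $V_-$, and $w$ acts non-trivially on both. The Frattini argument gives $\ov C=RN_{\ov C}(\gen w)\le K\times\gen{-1}$, and Theorem \ref{known}$(i)$ applies.

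Finally suppose that $\mathcal Z(R)=\gen{-1}$. Then $R$ is extraspecial of order at most $32$ and $2$-rank at most two, and $w$ acts fixed-point-freely on $R/\mathcal Z(R)$. The group $2^{1+4}_-$ has no such automorphism. So $R\cong Q_8$ and $K\cong\SL_2(3)$, and we are in the situation of Theorem II.
\end{proof}

\section{Determining the 3-Local Structure of $G$}

In Sections 3 and 4 we work under the assumptions of Theorem II. Set $K:=O^{3'}(\ov C)\cong\SL_2(3)$ and let $\widehat K$ be its preimage in $C$.

\begin{lemma}\label{Ei}
Exactly two abelian subgroups of order $27$ in $Q$ are normal in $\widehat K$. They are $E_1=D$ and a subgroup $E_2$ with $E_1\cap E_2=Z$. Every conjugate of $Z$ in $Q$ lies in $E_1$ or $E_2$. The group $\widehat K$ is transitive on the subgroups of order three in $E_k$ other than $Z$.
\end{lemma}

\begin{proof}
As a module for $O_2(K)$ we have $V=N\otimes N_0$, where $N$ is the natural module and $N_0$ is a non-degenerate orthogonal $2$-space. The isometry group of $N_0$ is a $2$-group, so $K$ acts on the first factor only. The proper non-zero submodules are the spaces $N\otimes u$, and such a space is totally isotropic exactly when $u$ is singular.

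Write $U=n\otimes N_0$ and $y=\gen{n\otimes u}$. The condition $[y^\perp,w]=y$ says that $u^\perp=\gen u$. So $u$ is singular, and there are exactly two totally isotropic submodules $V_1$ and $V_2$ of dimension two, with $y\le V_1$. The same argument applies to every choice of $A$, so every conjugate of $Z$ in $Q$ lies in one of their preimages $E_1$ and $E_2$.

The element $s$ of Lemma \ref{local} fixes exactly two points of $y^\perp/y$. It fixes $U/y$, $d/y$ and $V_1/y$, and $d\ne U\ne V_1$. Hence $d=V_1$. The last assertion holds because $K$ is transitive on the points of $V_k$, and $Q$ is transitive on the complements to $Z$ in the preimage of a point.
\end{proof}

\begin{lemma}\label{affine}
$N_G(E_1)\cong 3^3{:}\SL_3(3)$ or $3^3{:}\GL_3(3)$.
\end{lemma}

\begin{proof}
The subgroup $\gen{\widehat K,L}$ of $N_G(E_1)$ is transitive on the points of $E_1$, and $Q$ induces all transvections with centre $Z$. So $N_G(E_1)$ induces at least $\SL_3(3)$ on $E_1$. The centralizer of $V_1$ in $\ov C$ is a $3$-group normalized by $K$, so it is trivial. Hence $C_G(E_1)=C_Q(E_1)=E_1$.

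Let $t\in\widehat K$ be an involution. It normalizes $Y$, and so normalizes $W$ and centralizes $\ov W$. Choose $w_0\in C_W(t)\setminus Q$. Then $w_0$ has order three and $[E_2,t]\gen{w_0}$ is a complement to $E_1$ in $S$. So $N_G(E_1)$ splits over $E_1$.
\end{proof}

We identify $N_G(E_1)$ with the group of matrices in $\SL_4(3)$ or $\GL_4(3)$ whose first column is $(1,0,0,0)^T$, in such a way that $S$ is upper unitriangular. Let $x_{ij}$ be the usual elementary matrices. Then $Z=\gen z$ with $z:=x_{14}$, and
\[
E_1=\gen{x_{12},x_{13},x_{14}},\qquad E_2=\gen{x_{14},x_{24},x_{34}},\qquad Q=E_1E_2.
\]
Set
\begin{gather*}
J:=\gen{x_{13},x_{14},x_{23},x_{24}},\qquad Y_k:=J\cap E_k,\qquad P:=\gen{x_{14},x_{23}},\\
t:=\diag(1,-1,-1,1),\qquad t':=\diag(1,-1,1,-1),\qquad \rho:=\diag(1,1,-1,1),\qquad r:=t'\rho.
\end{gather*}
The elements $\rho$ and $r$ are present only when $N_G(E_1)\cong3^3{:}\GL_3(3)$. The group $J$ is the unique abelian subgroup of order $81$ in $S$, so it is weakly closed. We regard it as the space of $2\times2$ matrices by reading off the upper right block, and speak of the \emph{rank} of its elements.

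By Lemma \ref{Ei} there are two cases.
\begin{itemize}
\item \textbf{Case I:} $Z$ is the only conjugate of $Z$ in $E_2$.
\item \textbf{Case II:} every subgroup of order three in $E_2$ is conjugate to $Z$.
\end{itemize}
In Case II the roles of $E_1$ and $E_2$ may be interchanged.

\begin{lemma}\label{J}
\begin{enumerate}[$(i)$]
\item Under $N_G(E_1)\cap N_G(J)$, every element of $J$ of rank one is conjugate to $z$ or to $x_{24}$, and every element of rank two is conjugate to $x_{13}x_{24}^{\pm1}$.
\item The conjugates of $Z$ in $J$ are the four subgroups of order three in $Y_1$ in Case I. In Case II they are the sixteen subgroups generated by elements of rank one.
\item $J$ is the only conjugate of $J$ containing $Y_1$, and $C_G(J)=J$. Also $J$ normalizes no non-trivial $3'$-subgroup of $G$.
\item $P\in\syl_3(C_G(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ follows by column operations and conjugation by $x_{12}$. Part $(ii)$ then follows from Lemma \ref{Ei}.

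Since $M$ permutes $E_1$ and $E_2$, we have $C_G(Y_1)\le N_G(E_1)$. So $C_G(Y_1)$ is $J\gen{x_{12}}$, possibly extended by $\diag(1,-1,1,1)$. This gives the first two claims of $(iii)$. Let $O$ be a $J$-invariant $3'$-group. It is generated by the groups $C_O(B)$ with $B\le Y_1$ of order three, and $[C_O(B),Y_1]\le O\cap Q_B=1$. So $O\le C_G(Y_1)$. Then $O$ normalizes $J$, so it centralizes $J$ and is trivial.

Finally, $P=C_S(t)$ is a Sylow $3$-subgroup of $C_M(t)$ and contains at most two conjugates of $Z$. So every $3$-element normalizing $P$ lies in $M$, and $(iv)$ follows.
\end{proof}

\begin{lemma}\label{G0}
In Case II, $\gen{N_G(E_1),N_G(E_2)}$ is isomorphic to $\PSL_4(3)$ or $\PGL_4(3)$, and $N_G(E_1)$ is a point stabilizer in it.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of conjugates of $E_1$ and $E_2$. By Lemma \ref{affine}, the normalizer of $E\in\mathcal E$ is transitive on the subgroups of $E$ of each order. Hence each conjugate of $Z$ lies in exactly two members of $\mathcal E$ and is their intersection. By Lemma \ref{J}$(iii)$, each subgroup $F$ of order nine in $E$ lies in a unique conjugate $J_F$ of $J$.

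By Lemma \ref{J}$(ii)$, the conjugates of $Z$ in $J$ are the singular points of the determinant form. The eight totally singular $2$-spaces of $J$ fall into two reguli. Each singular point lies in one member of each regulus, and members of opposite reguli meet in a point. As $N_G(J)$ is transitive on the singular points, each of these $2$-spaces is conjugate to $Y_1$ or $Y_2$. So it equals $E\cap J$ for a unique $E\in\mathcal E$.

Define a geometry whose points are the pairs $(E,1)$ and whose planes are the pairs $(E,2)$, for $E\in\mathcal E$. Its lines are the pairs $(J',\mathcal R)$, where $J'$ is a conjugate of $J$ and $\mathcal R$ is a regulus of $J'$. Incidence is as follows:
\begin{itemize}
\item $(E,1)$ is incident with $(E',2)$ if $|E\cap E'|=3$;
\item $(E,1)$ is incident with $(J',\mathcal R)$ if $E\cap J'\in\mathcal R$;
\item $(E',2)$ is incident with $(J',\mathcal R)$ if $E'\cap J'$ belongs to the regulus opposite to $\mathcal R$.
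\end{itemize}
The residue of a line consists of four points and four planes, with every point incident with every plane. The planes on $(E,1)$ correspond to the subgroups $B=E\cap E'$ of order three in $E$, and the lines on $(E,1)$ correspond to the subgroups $F$ of order nine in $E$. If $B\le F$, then the second totally singular $2$-space of $J_F$ through $B$ lies in $E'$, so the plane and the line are incident. Conversely, if they are incident, then $E'\cap J_F$ meets $F$ in a point, which must be $B$. So the residue of a point is a projective plane of order three. By symmetry, so is the residue of a plane.

Each connected component is therefore a residually connected geometry of type $A_3$. By Tits' theorem on such geometries \cite{Tits}, it is the projective $3$-space over $\mathrm{GF}(3)$.

The group $G_1:=\gen{N_G(E_1),N_G(E_2)}$ preserves the component containing $(E_1,1)$ and $(E_2,2)$. Now $N_G(E_1)$ is transitive on the planes through $(E_1,1)$, and $N_G(E_2)$ is transitive on the points of $(E_2,2)$. So $G_1$ is transitive on the $40$ points, with stabilizer $N_G(E_1)$. The unique minimal normal subgroup $E_1$ of this stabilizer moves some point of $(E_2,2)$, so the action is faithful. Thus $G_1\le\PGL_4(3)$. Since $|G_1|=40|N_G(E_1)|\ge|\PSL_4(3)|$, the lemma follows.
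\end{proof}

In Case I set $H:=N_G(E_1)$. Here $M\le H$ and $N_G(J)\le N_G(Y_1)\le H$.

In Case II let $G_0\cong\PSL_4(3)$ be the socle of the group in Lemma \ref{G0}, and set $H:=N_G(G_0)$. We take our matrices to be those of $\PGL_4(3)$, read modulo scalars. Since $M$ permutes $E_1$ and $E_2$, we have $M\le H$. Since $N_{G_0}(J)$ is transitive on the conjugates of $Z$ in $J$, we have $N_G(J)\le H$. Finally $C_G(G_0)=1$, as $C_G(Q)=Z$, and so $H\le\aut(G_0)$.

So in both cases $H$ contains $N_G(J)$ and the normalizer of every conjugate of $Z$ in $J$. We must prove that $G=H$. We begin with the centralizers of the other elements of $J$. The use of Prince's theorem in the next lemma follows \cite{Thesis} and \cite{AstillHN}.

\begin{lemma}\label{ranktwo}
Let $\epsilon=\pm1$, $a:=x_{13}x_{24}^\epsilon$ and $b:=x_{12}x_{34}^\epsilon$. Then $ab$ is not $G$-conjugate into $J$, and $C_G(a)\le H$.
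\end{lemma}

\begin{proof}
The elements $a$ and $b$ of $Q$ commute, and $(ab-1)^2\ne0$ as a matrix. So $ab$ lies outside $E_1\cup E_2$ and is not $\widehat K$-conjugate into $J\cap Q$, which is the preimage of $C_V(S)$. Hence $C_Q(ab)\in\syl_3(C_M(ab))$, and $Z$ is the only conjugate of $Z$ in $\mathcal Z(C_Q(ab))=\gen{ab,z}$. It follows that $C_Q(ab)\in\syl_3(C_G(ab))$. This group is non-abelian of order $81$, so $ab$ is not conjugate into $J$.

The group $N_G(J)\le H$ preserves the determinant form on $J$ up to sign. So $N_a:=N_G(\gen a)\cap N_G(J)$ acts on $\widetilde J:=J/\gen a\cong a^\perp$ as a subgroup $\Gamma$ of $\mathrm O_3(3)\cong2\wr\sym(3)$. If the kernel of this action is $J$, set $X:=N_G(\gen a)/\gen a$. Otherwise some element of the kernel inverts $a$, and we set $X:=C_G(a)/\gen a$. In either case $N_X(\widetilde J)/\widetilde J$ acts faithfully on $\widetilde J$ as $\Gamma$.

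The elements $b$, $t'$ and $\diag(1,1,-1,-1)$ of $N_a$ induce the full stabilizer in $\mathrm O_3(3)$ of the singular point $\gen{\tilde z}$, a group of order twelve. Taking $\tilde z=(1,1,1)$ in monomial coordinates, we see that its centralizer in $\Gamma$ is the group of permutation matrices. As $b$ has order three, the centralizer of $\tilde z$ in $N_X(\widetilde J)$ splits over $\widetilde J$ and is $3\wr\sym(3)$.

The preimage of $C_X(\tilde z)$ normalizes $\gen{a,z}$, in which $Z$ is the only conjugate of $Z$. So this preimage lies in $M$ and fixes the point $\gen{a,z}/Z$ of $V$. That point is fixed by a unique Sylow $3$-subgroup of $K$, so the preimage normalizes $S$ and $J$. Hence $C_X(\tilde z)\cong3\wr\sym(3)$.

By Lemma \ref{J}$(iii)$, a $\widetilde J$-invariant $3'$-subgroup of $X$ meets $C_G(a)/\gen a$ trivially. So it has order at most two, centralizes $\widetilde J$, and is trivial. Theorem \ref{Prince} now applies. In $\sym(9)$ every element of order three is conjugate into the elementary abelian subgroup of order $27$. So $X\cong\sym(9)$ would make $ab$ conjugate into $J$. Therefore $\widetilde J\trianglelefteq X$ and $C_G(a)\le N_G(J)$.
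\end{proof}

\begin{lemma}\label{rankone}
In Case I, $C_G(x_{24})\le H$.
\end{lemma}

\begin{proof}
Set $x:=x_{24}$, $X:=C_G(x)$ and $T:=J\gen{x_{34}}$. Then $T$ has order $3^5$ and exponent three, and $\mathcal Z(T)=Y_2=\gen{z,x}$. For $u\in T\setminus J$ we have $[J,u]=C_J(u)=Y_2$. Since $x$ is not conjugate into $Z$, we have $T\in\syl_3(X)$. A matrix calculation gives $C_H(x)=T\gen{t'}$ or $T\gen{t',\rho}$, and this group is $N_X(Z)$. Also
\[
C_T(t')=\gen{x,x_{13}},\qquad C_T(\rho)=\gen{x,z},\qquad C_T(r)=\gen{x,x_{23},x_{34}}.
\]
Put $T_0:=\gen{z,x,x_{23},x_{34}}$, a normal subgroup of $C_H(x)$ of index three in $T$.

\medskip\noindent
\emph{Step 1. The conjugates of $Z$ in $T$ lie in $Y_1$, and $T_0$ is strongly closed in $T$ with respect to $X$.}

Suppose that $B=\gen u$ is conjugate to $Z$, with $u\in T\setminus J$. All elements of $uY_2$ are conjugate to $u$. Since $|C_G(B)/Q_B|_3=3$, some subgroup $F$ of order nine satisfies $B<F\le BY_2\cap Q_B$. Then $F$ contains at least three conjugates of $Z$, so it lies in the conjugate $E$ of $E_1$ which is normal in $N_G(B)$. Hence $F\cap Y_2$ is conjugate to $Z$, and so equals $Z$. But $E_1$ is the only conjugate of $E_1$ containing $Z$. So $u\in E_1\cap T\le J$, a contradiction.

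The first claim now follows from Lemma \ref{J}$(ii)$. As $N_X(J)\le C_H(x)=N_X(Z)$, the group $Z$ is weakly closed in $T$ with respect to $X$. So $C_H(x)$ controls $X$-fusion in $T$, and $T_0$ is strongly closed.

\medskip\noindent
\emph{Step 2. If $x\in F\le J$ and $|F|=9$, then $C_G(F)\le H$.}

We may assume that $F\cap Y_1=1$. Then $C_T(F)=J$, and any involution of $C_H(F)$ is $T$-conjugate to $r$, which inverts $Y_1\cong J/F$. As $N_G(J)\le H$, Theorem \ref{ST} applies to $C_G(F)/F$. With Lemma \ref{J}$(iii)$ it gives $J\trianglelefteq C_G(F)$.

\medskip\noindent
\emph{Step 3. If $u\in T\setminus T_0$, then $N_X(\gen u)\le H$.}

If $u\in J$, then by Step 2 the group $C_X(u)$ has the normal Sylow $3$-subgroup $J$, and the claim follows. So let $u\notin J$. The centralizer in $T$ of any involution of $C_H(x)$ lies in $J$ or in $T_0$. Hence $C_X(u)\cap H=\gen uY_2$. By Step 1, $Z$ is the only conjugate of $Z$ in this abelian group. So it is a self-normalizing Sylow $3$-subgroup of $C_X(u)$, and $C_X(u)$ has a normal $3$-complement $O$.

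The group $J_0:=\{j\in J:[j,u]\in\gen x\}$ has order $27$ and normalizes $\gen{x,u}$, so it normalizes $O$. Thus $O$ is generated by the groups $C_O(F)$ with $x\in F\le J_0$ and $|F|=9$. By Step 2, $O\le H$, and so $O=1$. Therefore $N_X(\gen u)$ normalizes $\gen uY_2$, and hence $Z$.

\medskip\noindent
\emph{Step 4. Conclusion.}

Suppose that an $X$-conjugate $j$ of $t'$ inverts an element of $T\setminus T_0$. By Step 3, $j\in C_H(x)$. As $t'$ centralizes $T/T_0$, the element $j$ is conjugate to $\rho$ or $r$. These have centralizers in $H$ of order divisible by $27$. But $t'$ is conjugate to $t$, so this contradicts Lemma \ref{J}$(iv)$.

By Lemma \ref{BS}, $X_0:=\gen{t'^X}$ satisfies $X_0\cap T\le T_0$. Equality holds because $[T,t']=T_0$. Neither $\rho$ nor $r$ lies in $X_0$, since they invert $T/T_0$. Also $N_X(T_0)$ normalizes $Z=T_0\cap Y_1$. So $N_{X_0}(T_0)=T_0\gen{t'}$, and $t'$ inverts the abelian group $T_0/\gen x$. Theorem \ref{ST}, applied to $X_0/\gen x$, and Lemma \ref{J}$(iii)$ give $T_0\trianglelefteq X$. Hence $X=N_X(Z)\le H$.
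\end{proof}

Lemmas \ref{J}$(i)$, \ref{ranktwo} and \ref{rankone} show that $C_G(j)\le H$ for all $j\in J^\#$. As $J$ is weakly closed and $N_G(J)\le H$, we obtain the following.

\begin{lemma}\label{NF}
$N_G(F)\le H$ for every non-trivial subgroup $F$ of $J$.
\end{lemma}

\section{The Structure of the Centralizer of $t$}

Set $X:=C_G(t)$ and $H_t:=C_H(t)$. We shall prove that $X=H_t$.

\begin{lemma}\label{embedded}
\begin{enumerate}[$(i)$]
\item $N_X(F)\le H_t$ for every non-trivial $3$-subgroup $F$ of $H_t$.
\item Every $P$-invariant $3'$-subgroup of $X$ lies in $H_t$.
\item If two elements of $H_t$ are conjugate in $X$, and each commutes with an element of order three in $H_t$, then they are conjugate in $H_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ follows from Lemmas \ref{J}$(iv)$ and \ref{NF}, and $(ii)$ follows by coprime action. By $(i)$, $H_t$ is either equal to $X$ or strongly $3$-embedded in $X$. In $(iii)$, the Sylow $3$-subgroups of the two centralizers in $H_t$ are therefore Sylow in the centralizers in $X$. So the conjugating element $g$ can be chosen with $|H_t\cap H_t^g|$ divisible by three, and then $g\in H_t$.
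\end{proof}

\begin{lemma}\label{tI}
In Case I, $X=H_t$.
\end{lemma}

\begin{proof}
If $H\cong3^3{:}\SL_3(3)$, then every element of $N_X(P)$ centralizes or inverts $P$. So $X=O_{3'}(X)N_X(P)\le H$, by Theorem \ref{ST} and Lemma \ref{embedded}.

Otherwise $H_t\cong\sym(3)\times\GL_2(3)$. The first factor contains $Z_1:=Z$ and $j_1:=\diag(1,1,1,-1)$, and the second contains $Z_2:=\gen{x_{23}}$ and $j_2:=\rho$. Both $Z_1$ and $Z_2$ are normal in $N_X(P)$, so both are strongly closed in $P$ with respect to $X$.

Suppose that an $X$-conjugate $j$ of $j_k$ inverts an element of $P\setminus Z_k$. Then $j\in H_t$. The involutions of $H_t$ which commute with no element of order three in $H_t$ are conjugate to $\diag(1,1,-1,-1)$, and so are $H$-conjugate to $t$. Since $27$ divides $|C_H(j_k)|$, the element $j$ is not one of these. By Lemma \ref{embedded}$(iii)$, $j$ is $H_t$-conjugate to $j_k$. So it lies in the direct factor containing $Z_k$, and inverts no element of $P\setminus Z_k$. This is a contradiction.

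By Lemma \ref{BS}, $X_k:=\gen{j_k^X}$ has Sylow $3$-subgroup $Z_k$. So $[X_1,X_2]\le X_1\cap X_2\le O_{3'}(X)$, and therefore $X_1\le O_{3'}(X)C_X(Z_2)\le H$. The Frattini argument gives $X=X_1N_X(Z_1)\le H$.
\end{proof}

For the rest of this section assume Case II. Reorder the basis so that $t=(-1,1)$, where $(g_1,g_2)$ denotes the image in $\PGL_4(3)$ of the block diagonal matrix with blocks $g_1,g_2\in\GL_2(3)$. The centralizer of $t$ in $\aut(G_0)$ is generated by the elements $(g_1,g_2)$, the involution $\sigma\in G_0$ which exchanges the two blocks, and an involutory graph automorphism $\gamma$. Here $\gamma$ commutes with $\sigma$ and maps $(g_1,g_2)$ to $(g_1/\det g_1,\,g_2/\det g_2)$.

Let $K_1$ and $K_2$ be the copies of $\SL_2(3)$ on the two blocks. Set $Z_k:=P\cap K_k$, $R_k:=O_2(K_k)\cong Q_8$ and $R:=R_1R_2\cong2^{1+4}_+$. The centralizer of $t$ in $\aut(G_0)$ has quotient $\sym(3)\wr2$ by its normal subgroup $R\gen\gamma$. So every $P$-invariant $3'$-subgroup of $H_t$ lies in $R\gen\gamma$.

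The twelve elements of order four in $R_1\cup R_2$ are conjugate in $H_t$, and we call them \emph{pure}. Fix a pure element $f\in R_1$. We call $(g_1,g_2)$ \emph{mixed} if one block has order four and the other is a reflection. Mixed elements lie in $\PGL_4(3)\setminus G_0$.

\begin{lemma}\label{types}
Every $X$-conjugate of $f$ in $H_t$ is pure or mixed.
\end{lemma}

\begin{proof}
Such an element $e$ has square $t$. If $e=(g_1,g_2)$, then one block squares to $-1$ and the other to $1$, so $e$ is pure or mixed.

The elements $(g_1,g_2)\sigma$ and $(g_1,g_2)\sigma\gamma$ have squares $(g_1g_2,\,g_2g_1)$ and $(g_1g_2/\det g_2,\ g_2g_1/\det g_1)$. If $g_1g_2$ is scalar, then $g_1g_2=g_2g_1$ and $\det g_1=\det g_2$. So neither square can be $t$.

Finally let $e=(g_1,g_2)\gamma$. Then $g_k^2=\det g_k$ for one $k$, so $g_k=\pm1$ and $e$ centralizes $K_k$. By Lemma \ref{embedded}$(iii)$, $e$ is $H_t$-conjugate to $f$. This is impossible, as $e\notin G_0$.
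\end{proof}

We note that the mixed elements which commute with $f$ are those of the form $f^{\pm1}(1,g)$ with $g$ a reflection.

\begin{lemma}\label{R2}
$R_2\le O_{3'}(C_X(f))$, and $N_X(R_k)\le H$ for $k=1,2$.
\end{lemma}

\begin{proof}
By Lemma \ref{embedded}$(i)$, $Z_2\in\syl_3(C_X(f))$. Let $f_2\in R_2$ be pure, and suppose that some $C_X(f)$-conjugate $e$ of $f_2$ inverts $Z_2$. Then $e\in H_t$ and $e$ is not pure. So $e=f^{\pm1}(1,g)$ with $g$ a reflection, and $(1,g)$ is conjugate in $G$ to $i:=f^{\mp1}f_2$.

The centralizer of $(1,g)$ in $G_0$ contains $\SL_3(3)$. On the other hand, $i$ is represented by a matrix with square $-1$. So a Sylow $3$-subgroup $F$ of $C_H(i)$ is a Sylow $3$-subgroup of $\SL_2(9)$. It has order nine and is $G_0$-conjugate into $J$. By Lemma \ref{NF}, $F\in\syl_3(C_G(i))$, a contradiction. Lemma \ref{BS}, applied to $C_X(f)/\gen t$ with $T_0=1$, now gives $f_2\in O_{3'}(C_X(f))$. This proves the first claim.

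It follows that $R_2\le O:=O_{3'}(C_X(R_1))$. The group $O$ is $P$-invariant, so $O\le R\gen\gamma$. By Lemma \ref{types}, the $X$-conjugates of $f$ in $O$ are pure, and as they centralize $R_1$ they generate $R_2$. Hence $N_X(R_1)\le N_X(R)$.

Since $P$ acts faithfully on $R$, the group $RC_X(R)$ is a $P$-invariant $3'$-group and so lies in $H$. The image of $P$ in $\operatorname{Out}(R)\cong\sym(3)\wr2$ is normal. So $N_X(R)=RC_X(R)N_X(P)\le H$. Thus $N_X(R_1)\le H$, and conjugation by $\sigma$ gives $N_X(R_2)\le H$.
\end{proof}

\begin{lemma}\label{Cf}
$N_X(\gen f)\le H_t$, and every $X$-conjugate of $f$ in $H_t$ is pure.
\end{lemma}

\begin{proof}
Set $O:=O_{3'}(C_X(f))$. A mixed element $e$ commuting with $f$ inverts $K_2/R_2$. So $[Z_2,e]$ has order divisible by three, and $e\notin O$. Hence the $X$-conjugates of $f$ in $O\cap H$ are $f^{\pm1}$ and the pure elements of $R_2$.

Let $R_2\le T\in\syl_2(O)$. Then $N_T(T\cap H)$ permutes these conjugates and fixes $f$, so it normalizes $R_2$. By Lemma \ref{R2} it lies in $H$, and therefore $T\le H$. Thus $R_2/\gen t$ is strongly closed in $T/\gen t$ with respect to $O/\gen t$, and $N_O(R_2)$ controls $O$-fusion in $R_2/\gen t$. The $3'$-group $N_O(R_2)$ is normalized by $Z_2$, so it acts trivially on $R_2/\gen t$. By the $Z^*$-theorem, $R_2O_{2'}(O)\trianglelefteq O$.

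As $C_X(Z_2)\le H_t$ is a $\{2,3\}$-group, $Z_2$ acts fixed-point-freely on $O_{2'}(O)$. The Frobenius group $R_2Z_2/\gen t\cong\alt(4)$ acts coprimely on $O_{2'}(O)$, so its kernel acts trivially. Hence $R_2\trianglelefteq O$ and $O\le H$. Now $C_X(f)$ permutes the conjugates of $f$ in $O$, and so normalizes $R_2$. Therefore $N_X(\gen f)=C_X(f)R_1\le H$.

Suppose that $e=f^g\in H_t$ is mixed, where $g\in X$. After conjugating by $\sigma$ we may assume that its first block has order four. Then $R_1\le N_X(\gen e)\le H_t^g$. By Lemma \ref{types}, $R_1^{g^{-1}}\le\PGL_4(3)$. So one of its elements of order four lies in $G_0$ and is pure. This gives $h,h'\in H_t$ with $f^{hg^{-1}}=f^{h'}$. Since $C_X(f)\le H_t$, we get $g\in H_t$. Then $e$ is pure, a contradiction.
\end{proof}

\begin{lemma}\label{tII}
In Case II, $X=H_t$.
\end{lemma}

\begin{proof}
Let $X/\gen t$ act on the cosets of $H_t$. By Lemma \ref{Cf}, the involution $f\gen t$ fixes exactly one coset. Its conjugates fixing that coset are the involutions of $R_1/\gen t$ and $R_2/\gen t$. Now apply Lemma \ref{dihedral}.
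\end{proof}

\section{The Proofs of Theorems I and II}

We keep the notation of Section 3.

\begin{lemma}\label{unique}
$C_G(t)\le H$ and $t^G\cap H=t^H$.
\end{lemma}

\begin{proof}
The first claim is Lemmas \ref{tI} and \ref{tII}. In Case I, the involutions of $H$ outside $t^H$ are conjugate to $\rho$ or $r$. Their centralizers have order divisible by $27$, so they are not $G$-conjugate to $t$.

In Case II, suppose that $t^g\in H$. Every involution of $\aut(G_0)$ centralizes an element of order three in $G_0$ (see \cite{Atlas}). Let $u$ be such an element for $t^g$. Then $u^{g^{-1}}\in C_G(t)\le H$, so $u^{g^{-1}}$ is $H$-conjugate into $P\le J$. The elements of order three in $G_0$ with Jordan type $(3,1)$ are conjugate to the element $ab$ of Lemma \ref{ranktwo}, so $u$ is not of this type. All other elements of order three are $G_0$-conjugate into $J$. Since $N_G(J)\le H$ controls fusion in $J$, there is $h\in H$ with $u^{g^{-1}h}=u$. By Lemma \ref{NF}, $g^{-1}h\in H$, and so $g\in H$.
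\end{proof}

\begin{proof}[Proof of Theorem II]
We show that $G=H$. Let $N$ be a minimal normal subgroup of $G$. By Lemma \ref{J}$(iii)$, $O_{3'}(G)=1$. So $Z\le N$, and $N$ contains $E_1$ in Case I and $G_0$ in Case II.

Suppose that $S\not\le N$. Then Case I holds, $E_1\in\syl_3(N)$, and $N_N(E_1)=N\cap H$ is $E_1$ or $E_1\gen r$. As $r$ inverts $E_1$, Theorem \ref{ST} gives $E_1\trianglelefteq G$. So $G=H$.

Now let $S\le N$. Then $H_0:=N\cap H$ contains $O^{3'}(H)$, which is $3^3{:}\SL_3(3)$ or $\PSL_4(3)$ and contains $t$. As $\mathcal Z(S)$ is cyclic, $N$ is a non-abelian simple group. By Lemma \ref{unique}, $t$ fixes a unique coset of $H$ in $G$. Hence $C_N(t)\le H_0$ and $t^N\cap H_0=t^{H_0}$.

The class $t^H$ is a single class of $O^{3'}(H)$ and has odd size, namely $1053$ in Case I and $5265$ in Case II. So $t$ is central in some $T\in\syl_2(H_0)$. The group $N_N(T)$ fixes the unique coset fixed by $T$, so $T\in\syl_2(N)$. Since $H_0$ is neither soluble nor an alternating group, Theorem \ref{Holt} gives $N=H_0$. By the Frattini argument, $G=NN_G(S)\le H$.
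\end{proof}

\begin{proof}[Proof of Theorem I]
If $G$ satisfies the Hypothesis, then it is one of the listed groups by Lemmas \ref{sylow} and \ref{four}, Theorem \ref{known} and Theorem II. Conversely, the eleven almost simple groups in the list are the examples recorded in \cite[Table 3.1]{Thesis}. In the two affine groups, the matrices of Section 3 show that $F^*(C_G(Z))=E_1E_2$ is extraspecial of order $3^5$ and that $E_1$ contains thirteen conjugates of $Z$.
\end{proof}

\end{document}
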